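\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\maxangle}{\angle_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}

\begin{document}
\title{A Short Proof of the Convergence Rates for\\ Manifold Estimation from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data that concentrate near a low dimensional manifold often carry noise that does not fade as the sample grows.
Aizenbud and Sober gave an algorithm for this regime.
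From $n$ uniform samples of a tube of fixed radius around a compact $d$-dimensional $\C^k$ submanifold of $\RR^D$, it estimates a point of the manifold at the rate $n^{-\frac{k}{2k+d}}$, and the tangent space there at the rate $n^{-\frac{k-1}{2k+d}}$ up to a power of $\ln\ln n$.
We give a short, self-contained proof of their theorem, for the same algorithm.
The main tool is one vector field, whose flow carries the slices of the tube onto one another.
The proof also removes the power of $\ln\ln n$, frees the noise condition from the ambient dimension, and accounts for the reuse of the sample in every iteration.
\end{abstract}

\section{Introduction}
Much of data analysis rests on the assumption that high dimensional observations lie close to a low dimensional manifold.
Before the geometry of that manifold can be used it has to be recovered, and the first things to recover are a point on it and the tangent space at that point.

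This task is well understood when the noise is absent or shrinks with the sample size.
Sober and Levin \cite{SL} fit a local plane and then a polynomial over it.
Aamari and Levrard \cite{AL} obtain minimax rates from local polynomials, and Puchkin and Spokoiny \cite{PS} alternate between estimating points and tangent spaces.
Less is known for noise of a fixed size.
Genovese et al.\ \cite{GPVW} determine the minimax rate under bounded orthogonal noise, and Fefferman et al.\ \cite{FILN} fit a restricted class of manifolds under large noise, at a logarithmic rate.

Aizenbud and Sober \cite{AS} consider uniform samples from a tube of fixed radius.
Their algorithm runs a local polynomial regression over a rough tangent plane, replaces the plane by the tangent of the fit, and repeats.
They show that it attains Stone's rates for function estimation \cite{Stone}.
The obstacle is that regression over a tilted plane estimates the centroids of the tilted slices of the tube, and these do not lie on the manifold.
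In \cite{AS}, the resulting bias in the tangent is bounded through sixteen lemmas, which differentiate the boundary of a slice implicitly and use concentration of measure on the sphere.
A separate long argument handles the initial plane.
Their later paper \cite{AS25} treats a modified algorithm, whose limit is the projection of the query point, with rates up to logarithmic factors.
We know of no other proof of the theorem of \cite{AS}.

In this paper we leave the boundary of the slice alone and move the whole slice instead.
A direction $v$ in the current plane has a unique lift to a vector field $X_v$ that is parallel, at every point, to the tangent space at the nearest point of the manifold.
Its flow preserves the tube and maps slices to slices, so the centroid $c$ of a slice satisfies
\[
\partial_v c=\text{average over the slice of }\ X_v(w)+(w-c)\dv X_v(w).
\]
The first term is almost tangent to the manifold.
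The second is small because the differential of $X_v$ has rank at most $d$.
This proves that the iteration contracts the angle, and the same flow shows that the initial plane is an ordinary principal component plane.
What remains is a regression estimate.
We need it at coordinate systems computed from the sample itself, a dependence that is not discussed in \cite{AS}.
We handle it by showing that the iterates follow a deterministic orbit.

The algorithm, the role of the centroid, and the plan of contracting the angle are due to \cite{AS}.
The tools we add are classical.
Lifting a vector field in order to identify nearby fibres is the device behind Ehresmann's fibration theorem, and the displayed formula is an instance of the Liouville--Reynolds transport formula.
The regression computation follows \cite{Stone}, combined with the peeling method of empirical process theory \cite{VW}.
Comparing a sample iteration with its population version is familiar from the analysis of the EM algorithm \cite{BWY}, and adapted norms are standard in dynamical systems.

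Section \ref{sec:setting} describes the model and the algorithm.
The results are stated in Section \ref{sec:results}, the main one being Theorem \ref{thm:main}, and are proved in Section \ref{sec:proofs}.
Appendix \ref{app:prelim} states the standard facts that we quote, and Appendix \ref{app:reg} proves the regression estimate.
No result of \cite{AS,ASvec,AS25} is used.

\section{Problem Setting and Algorithm Description}\label{sec:setting}
Let $\MM$ be a $d$-dimensional submanifold of $\RR^D$, and let $\MM_\sigma=\{w:\dist(w,\MM)<\sigma\}$.
\begin{definition}[Reach \cite{Fed}]
The reach of $\MM$ is the largest $\tau$ such that every $w\in\MM_\tau$ has a unique nearest point $\pi(w)$ in $\MM$.
\end{definition}
We write $Q(w)=T_{\pi(w)}\MM$.
A subspace and the orthogonal projector onto it are denoted by the same letter, so that $H^\perp=I-H$.
For $H,H'$ in the Grassmannian $Gr(d,D)$, the largest principal angle satisfies
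\[
\sin\maxangle(H,H')=\norm{H-H'}=\norm{H^\perp H'} .
\]
A pair $(q,H)\in\RR^D\times Gr(d,D)$ is called a \emph{frame}.

\subsection{Summary of manifold and sampling assumptions}\label{sec:assume}
\begin{enumerate}
\item $\MM$ is compact, has no boundary, and is of class $\C^k$ with $k\ge2$. Its reach is $\tau$.
\item The ratio $M=\tau/\sigma$ is at least $C_0d^2$, where $C_0$ is a large absolute constant.
\item The samples $w_1,\dots,w_n$ are independent and uniform on $\MM_\sigma$.
\end{enumerate}
The condition $k\ge2$ is implicit in \cite{AS}, where tangents are read off a polynomial of degree $k-1$.

\subsection{Algorithm Description}
We recall Algorithms 1 and 2 of \cite{AS}.
The input includes a point $r\in\MM_\sigma$, and only the samples in the following region are used:
\[
W=\MM_\sigma\cap B(r,R),\qquad R=\sqrt{\sigma\tau}=\sigma\sqrt M .
\]

\subsubsection{Step 1 - The initial coordinate system}
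Let $J_1(q,H)$ be the mean of $\norm{H^\perp(w_i-q)}^2$ over the samples in $W$.
The frame $(q^*,H^*)$ minimizes $J_1$ subject to $r-q\perp H$ and $\norm{r-q}<2\sigma$.

\subsubsection{Step 2 - The iterated projection}
Fix bandwidths $\epsilon_m$ such that $m^{1/(2k+d)}\epsilon_m$ has a finite positive limit.\footnote{The exponent is misprinted as $1/(2k+1)$ in \cite{AS}. It is $1/(2k+d)$ both in the regression theorem \cite{ASvec} invoked there and in \cite{AS25}.}
Split the sample into $\nu$ blocks of size $m=\lfloor n/\nu\rfloor$, and put $h=\epsilon_m$.
Given a frame $(q,H)$, fit on each block, by least squares, a polynomial $H\to H^\perp$ of degree at most $k-1$ to the pairs
\[
\big(H(w_i-q),\,H^\perp(w_i-q)\big)\quad\text{with}\quad w_i\in W,\quad \norm{H(w_i-q)}<h .
\]
The $\nu$ values at the origin are merged by the median trick \cite{AMS,ASvec}: one takes the centre of a ball in $H^\perp$ that contains more than half of them.
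Each first partial derivative at the origin is merged in the same way.
We allow a smallest such ball, or any such ball of radius at most $Ah^k$ for values and $Ah^{k-1}$ for derivatives, where $A\ge2$ is a fixed constant.
This includes the rule of \cite{ASvec}, which takes $\nu$ of order $\ln(1/\delta)$ for a failure probability $\delta$.
It also includes plain least squares, for which $\nu=1$.

Let $\hat c(q,H)$ be $q$ plus the merged value, and let $\hat T(q,H)\in Gr(d,D)$ be the graph of the merged differential.
Starting from $(q_{-1},H_0)=(q^*,H^*)$, the algorithm computes
\begin{equation}\label{eq:alg}
q_\ell=\hat c(q_{\ell-1},H_\ell),\qquad H_{\ell+1}=\hat T(q_\ell,H_\ell),\qquad \ell=0,1,\dots,
\end{equation}
always from the same sample.
It returns $\hat p_n=q_\kappa$ and $\hat T_n=H_\kappa$.

\section{Main Results}\label{sec:results}
The assumptions of Section \ref{sec:assume} are in force from now on, and $r\in\MM_\sigma$ is fixed.
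Put $r_0=\frac{k}{2k+d}$ and $r_1=\frac{k-1}{2k+d}$.
The number of iterations $\kappa$ is any integer with
\begin{equation}\label{eq:kappa}
\tfrac12 r_1\log_2n\le\kappa\le\log_2n .
\end{equation}
The letter $C$ denotes constants that may depend on $\MM,D,\sigma,r,k,A$ and the bandwidth sequence, but not on $n,\delta,\nu,\kappa$ or $\ell$.
The symbol $O(\cdot)$ hides absolute constants only, and $O_p$ denotes order in probability as $n\to\infty$.

\begin{Theorem}\label{thm:main}
Let $0<\delta\le\frac12$ and $1\le\nu\le A\ln(1/\delta)$.
There is $N$ such that for all $n>N$, with probability at least $1-\delta$, some $\hat p\in\MM$ satisfies
\[
\norm{\hat p_n-\hat p}\le\frac{C\ln(1/\delta)}{n^{r_0}}
\qquad\text{and}\qquad
\maxangle(\hat T_n,T_{\hat p}\MM)\le\frac{C\sqrt{\ln(1/\delta)}}{n^{r_1}} .
\]
\end{Theorem}

This contains Theorem 3.1 of \cite{AS}.
The hypothesis there is $M>C_\tau\sqrt{D\log D}$ for some constant $C_\tau$ independent of $\tau$, and we may take $C_\tau=C_0d^2$.
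The threshold in \cite{AS} depends on $d$ too, since $M$ must offset a factor $8^{-d}$ in the proof of their Lemma 4.2.
Their choice $\kappa=(1+o(1))r_1\log_2n$ satisfies \eqref{eq:kappa}.
Their tangent bound is $C_d\ln(1/\delta)(\ln\ln n)^{2r_1}n^{-r_1}$, which exceeds ours for large $n$ whatever the value of $C_d>0$.

Theorem \ref{thm:main} follows from one statement about each step of the algorithm.

\begin{Theorem}\label{thm:step1}
With probability tending to one, Step 1 has a unique solution.
There is a deterministic $\bar H\in Gr(d,D)$ with $\norm{\bar H-Q(r)}<\frac1{10}$ such that $\norm{H^*-\bar H}=O_p(n^{-1/2})$.
\end{Theorem}

\begin{Theorem}\label{thm:step2}
Start Step 2 from the output of Step 1.
There is a deterministic $p_\infty\in\MM$ with the following property.
Let $0<\delta\le\frac12$, let $n$ be large enough in terms of $\delta$, let $1\le\nu\le\ln n$, and put $s=1+\ln(1/\delta)/\nu$.
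Then, with probability at least $1-\delta$,
\[
\dist(\hat p_n,\MM)\le Cs\,h^k,\qquad
\|\hat T_n-Q(\hat p_n)\|\le C\sqrt s\,h^{k-1},\qquad
\norm{\hat p_n-p_\infty}\le C\sqrt s\,h .
\]
\end{Theorem}

To deduce Theorem \ref{thm:main}, take $\hat p=\pi(\hat p_n)$ and use $h\asymp(\nu/n)^{1/(2k+d)}$, $r_0,r_1\le\frac12$ and $s\nu\le(A+1)\ln(1/\delta)$.

\section{Proofs}\label{sec:proofs}
We work inside $B(r,3R)$, where the distance to $\MM$ is at most $3R+\sigma\le\tau/11$.
Let $\rho=\frac12\dist(\cdot,\MM)^2$, and let $\DD$ denote the differential.
By Appendix \ref{app:geom}, on this ball $\pi$ and $Q$ are $\C^{k-1}$, the function $\rho$ is $\C^k$, and
\begin{equation}\label{eq:geom}
\nabla\rho(w)=w-\pi(w)\perp Q(w),\qquad
0\preceq\DD\pi\preceq1.1\,Q,\qquad
\norm{\partial_eQ}\le\frac{1.1}{\tau}\norm{Qe}
\end{equation}
for all $e\in\RR^D$.
Both steps are analysed with the following vector field.

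\begin{Lemma}\label{lem:flow}
Let $H\in Gr(d,D)$ and $v\in H$.
On the set where $\beta(w)=\norm{Q(w)-H}<\frac15$, define $X_v=(I+H-Q)^{-1}v$.
Then
\[
QX_v=X_v,\qquad HX_v=v,\qquad \norm{X_v}\le\frac{\norm v}{1-\beta},\qquad |\dv X_v|\le\frac{2d\beta\norm v}{\tau}.
\]
The flow of $X_v$ preserves the distance to $\MM$.
In time $t$ it takes points of $q+H^\perp$ to points of $q+tv+H^\perp$, and it multiplies $(D-d)$-dimensional volume by $\exp\int_0^t\dv X_v$, the integral being taken along the trajectory.
\end{Lemma}
\begin{proof}
Write $X=X_v$.
The matrix $L=(I+H-Q)^{-1}$ has norm at most $1/(1-\beta)\le\frac54$.
The definition of $X$ says that $Q^\perp X=v-HX$.
This vector lies in $Q^\perp\cap H$, which is $\{0\}$ because $\beta<1$.
The two identities follow.

Next, $\partial_eX=L(\partial_eQ)X$, so $\norm{\partial_eX}\le2\norm{Qe}\norm v/\tau$ by \eqref{eq:geom}.
In particular $\DD X$ vanishes on $Q^\perp$.
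It takes values in $H^\perp$, since $HX$ is constant.
Hence $\dv X=\tr(\DD X\,QH^\perp)$, the trace of a matrix of rank at most $d$ and norm at most $2\beta\norm v/\tau$.

The claims on the flow follow from $X\perp\nabla\rho$, from $HX=v$, and from Liouville's formula.
Here we use that $\tr(H^\perp\DD X H^\perp)=\dv X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step1}}
We use the flow to compare $W$ with a product of two balls.
Put $p=\pi(r)$, $P=Q(r)$ and
\[
Z=\{(x,y)\in P\times P^\perp:\ \norm x<R,\ \norm y<\sigma\}.
\]
By \eqref{eq:geom}, $\norm{Q-P}\le3.3R/\tau\le\frac1{11}$ on $B(r,3R)$.
So Lemma \ref{lem:flow} applies there with $H=P$, and $\norm{X_x}\le1.1\norm x$.
For $(x,y)\in Z$, let $w(t)$ be the trajectory of $X_x$ with $w(0)=p+y$, and put $\Psi(x,y)=w(1)$.
Since $Q(w(0))=P$, we get $\norm{Q(w(t))-P}\le1.21\,t\norm x/\tau$ from \eqref{eq:geom}.
Integrating $P^\perp\dot w=(Q-P)\dot w$ and using $R^2=\sigma\tau$ gives
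\begin{equation}\label{eq:Psi}
\Psi(x,y)=p+x+y+b,\qquad b\in P^\perp,\quad\norm b\le0.7\sigma .
\end{equation}
By Lemma \ref{lem:flow}, $\Psi$ is an injective map into $\MM_\sigma$ with Jacobian $\exp O(dR^2/\tau^2)=1+O(d/M)$.

The image of $\Psi$ contains $W$.
Indeed, given $w\in W$, the vector $x=P(w-p)=P(w-r)$ is shorter than $R$.
Flowing backwards along $X_x$ for unit time, we stay in $B(r,3R)$ and reach a point $p+y\in\MM_\sigma$ with $y\in P^\perp$.
Its nearest point on $\MM$ is $p$, so $\norm y<\sigma$.
Conversely, \eqref{eq:Psi} gives $\norm{\Psi(x,y)-r}^2\le\norm x^2+9\sigma^2$.
Thus $\Psi(x,y)\in W$ whenever $\norm x^2<(1-9/M)R^2$, which holds on all but a fraction $O(d/M)$ of $Z$.

It follows that if $w$ is uniform on $W$, then the law of $\Psi^{-1}(w)$ is within $O(d/M)$ of the uniform law on $Z$ in total variation.
Under the uniform law, $x$ and $y$ are centred and $x$ has covariance $\lambda P$, where $\lambda=R^2/(d+2)$.
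By \eqref{eq:Psi}, the mean $\mu$ and covariance $\Sigma$ of $w$ therefore satisfy
\begin{gather*}
\norm{P(\mu-r)}=O(dR/M),\qquad \norm{P^\perp(\mu-r)}\le1.7\sigma+O(d\sigma/M),\\
\norm{\Sigma-\lambda P}=O(dR^2/M+R\sigma)=O(\lambda d/\sqrt M).
\end{gather*}
Recall that $M\ge C_0d^2$.
By Appendix \ref{app:DK}, $\Sigma$ has a gap after its $d$-th eigenvalue, and its leading $d$-dimensional eigenspace $\bar H$ satisfies $\norm{\bar H-P}=O(d/\sqrt M)<\frac1{10}$.
Moreover,
\begin{equation}\label{eq:inactive}
\norm{\bar H^\perp(\mu-r)}\le\norm{P^\perp(\mu-r)}+\norm{\bar H-P}\norm{P(\mu-r)}\le1.7\sigma+O(d^2\sigma/M)<1.8\sigma .
\end{equation}

The mean $\hat\mu$ and covariance $\hat\Sigma$ of the samples in $W$ are within $O_p(n^{-1/2})$ of $\mu$ and $\Sigma$, and
\[
J_1(q,H)=\tr(H^\perp\hat\Sigma)+\norm{H^\perp(\hat\mu-q)}^2 .
\]
Impose only the constraint $r-q\perp H$.
With probability tending to one, the unique minimizer is then the leading $d$-dimensional eigenspace $H$ of $\hat\Sigma$, together with $q=r+H^\perp(\hat\mu-r)$.
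By Appendix \ref{app:DK}, $\norm{H-\bar H}=O_p(n^{-1/2})$.
By \eqref{eq:inactive}, the other constraint $\norm{r-q}<2\sigma$ also holds with probability tending to one, so this frame is $(q^*,H^*)$. \qed

\subsection{Proof of Theorem \ref{thm:step2}}
For a frame $z=(q,H)$ put $\alpha(z)=\norm{Q(q)-H}$, and let
\[
\FF=\{z=(q,H):\ q\in\MM_\sigma,\ \norm{q-r}<R/2,\ \alpha(z)<\tfrac1{10}\}.
\]
Writing $H$ as a graph over $Q(r)$, we regard $\FF$ as an open subset of a Euclidean space.
Its distance $|z-z'|$ is comparable to $\norm{q-q'}+\norm{H-H'}$.
For $z\in\FF$, let $c(z)$ be the centroid of the \emph{slice} $\Omega(z)=W\cap(q+H^\perp)$.
The population version of one iteration is
\[
F(z)=(c(z),T(z)),\qquad T(z)=\{\partial_vc(z):v\in H\},
\]
where $\partial_v$ differentiates in $q$ with $H$ fixed.
The proof rests on two lemmas.
The first, proved in Section \ref{sec:slice}, says that $F$ contracts the angle.

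\begin{Lemma}\label{lem:slice}
The map $c$ is $\C^k$ on $\FF$, and $F$ is $\C^1$.
For $z=(q,H)\in\FF$ and $\alpha=\alpha(z)$:
\begin{enumerate}
\item[(a)] $\norm{Q(w)-H}\le2\alpha$ for all $w\in(q+H^\perp)\cap B(r,R)$;
\item[(b)] $c(z)\in\MM_\sigma$, \ $\norm{\pi(c(z))-\pi(q)}\le7\sigma\alpha$, \ and $\dist(c(z),\MM)\le C\alpha^2$;
\item[(c)] $\alpha(F(z))\le21d\alpha/M\le\alpha/16$.
\end{enumerate}
\end{Lemma}

The second, proved in Appendix \ref{app:reg}, says that the regression error has the pointwise rate near any prescribed frame, and grows slowly away from it.

\begin{Lemma}\label{lem:reg}
Let $K\subset\FF$ be compact and let $\eta>0$.
There is $C_\eta$ such that the following holds for all large $n$, all $\nu\le\ln n$, all $z^*\in K$ and all $1\le u\le\ln^2n$.
With probability at least $1-e^{-u}$, simultaneously for all $z=(q,H)\in K$ and $q'\in q+H^\perp$,
\[
\frac{\norm{\hat c(q',H)-c(z)}}{h^k}+\frac{\|\hat T(q',H)-T(z)\|}{h^{k-1}}\le C_\eta\sqrt{1+u/\nu}+\eta\,\frac{|z-z^*|}{h}.
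\]
\end{Lemma}

In view of Lemma \ref{lem:reg}, the pointwise rates will follow once the last iterates are known to lie within distance of order $h$ of a deterministic frame.
We find that frame in (i), and show that the iterates reach it in (ii)--(iv).

\paragraph{(i) The population orbit.}
Iterate $F$ from a frame $z=(q,H)\in\FF$ with $\norm{q-r}<3\sigma$.
By Lemma \ref{lem:slice}, each step divides $\alpha$ by at least $16$, and the projection of the origin onto $\MM$ travels a total distance of at most $8\sigma\alpha(z)<\sigma$.
So the orbit stays in $\FF$ and converges to a frame of the form $(p,T_p\MM)$.
Let $\bar z_\ell=(\bar q_{\ell-1},\bar H_\ell)$ be the orbit of $\bar z_0=(r,\bar H)$, with $\bar H$ from Theorem \ref{thm:step1}.
Its limit $z_\infty=(p_\infty,H_\infty)\in\FF$ is a fixed point of $F$, and
\[
\norm{p_\infty-r}<2\sigma,\qquad |\bar z_\ell-z_\infty|\le C16^{-\ell}.
\]
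For $z$ near $z_\infty$ we have $\alpha(z)\le C|z-z_\infty|$, so the same estimates give $|F^\ell(z)-z_\infty|\le C|z-z_\infty|$ for all $\ell$.
Hence the powers of $\DD F(z_\infty)$ are bounded, and $\DD F(z_\infty)$ has operator norm at most $1$ for the equivalent norm $\sup_{\ell\ge0}|\DD F(z_\infty)^\ell\,\cdot\,|$.
From now on $|\cdot|$ denotes this norm.
As $F$ is $\C^1$, for each $\eta>0$ it is $(1+\eta)$-Lipschitz on some ball around $z_\infty$.

\paragraph{(ii) The iterates follow the orbit.}
Let $K\subset\FF$ be a compact neighbourhood of the closure of the orbit.
Put $z_0=(r,H_0)$ and $z_\ell=(q_{\ell-1},H_\ell)$ for $\ell\ge1$.
Since $q^*-r\perp H_0$ and $q_\ell-q_{\ell-1}\perp H_\ell$, Lemma \ref{lem:reg} at $z=z_\ell$ covers both regressions in \eqref{eq:alg}.
Accordingly, we write $q_{-1}=r$ below.

Apply Lemma \ref{lem:reg} with $z^*=\bar z_\ell$ and $u=\ln(1/\delta)+2+\ell$ for each $\ell\le\kappa$, and once more with $z^*=z_\infty$ and $u=\ln(1/\delta)+2$.
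The failure probabilities sum to less than $\delta/2$.
Also, $|z_0-\bar z_0|\le h$ with probability tending to one, by Theorem \ref{thm:step1}.
So for large $n$ all these events hold together with probability at least $1-\delta$, and we assume that they do.
Whenever $z_\ell\in K$, they give
\begin{align}
|z_{\ell+1}-F(z_\ell)|&\le Ch\sqrt{s+\ell}+\eta\,|z_\ell-\bar z_\ell|,\label{eq:A}\\
|z_{\ell+1}-F(z_\ell)|+h^{-1}\norm{q_\ell-c(z_\ell)}&\le h^{k-2}\big(Ch\sqrt s+\eta'\,|z_\ell-z_\infty|\big).\label{eq:B}
\end{align}
Here $\eta,\eta'>0$ are constants at our disposal, and $C$ depends on $\eta$ in \eqref{eq:A} and on $\eta'$ in \eqref{eq:B}.

Choose $\eta\le\frac12$ so small that $(1+2\eta)^\kappa\le h^{-1/4}$ for all large $n$.
This is possible since $\kappa\le\log_2n$ and $h\le n^{-1/(2k+d+1)}$.
Let $e_\ell=|z_\ell-\bar z_\ell|$.
As long as $e_\ell$ is below a small constant, we have $z_\ell\in K$, and \eqref{eq:A} gives
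\[
e_{\ell+1}\le\Lambda_\ell\,e_\ell+Ch\sqrt{s+\ell},
\]
with $\Lambda_\ell=1+2\eta$ beyond a fixed index and $\Lambda_\ell\le C$ before it.
Since $\sum_j(1+2\eta)^{-j}\sqrt{s+j}\le C\sqrt s$, this recursion yields
\begin{equation}\label{eq:shadow}
e_\ell\le C(1+2\eta)^\ell h\sqrt s\le Ch^{3/4}\sqrt s,\qquad 0\le\ell\le\kappa .
\end{equation}
The right side tends to zero, so by induction $e_\ell$ does stay below the small constant.

\paragraph{(iii) The iterates do not drift along $\MM$.}
The steps $b_\ell=q_\ell-q_{\ell-1}$ and $\bar b_\ell=\bar q_\ell-\bar q_{\ell-1}$ satisfy $H_\ell b_\ell=0$ and $\bar H_\ell\bar b_\ell=0$.
Therefore
\[
H_\infty(b_\ell-\bar b_\ell)=(H_\infty-\bar H_\ell)(b_\ell-\bar b_\ell)+(\bar H_\ell-H_\ell)\,b_\ell .
\]
The right side has norm at most $C(e_\ell+e_{\ell+1})(16^{-\ell}+e_\ell+e_{\ell+1})$.
By \eqref{eq:shadow}, the sum of these bounds over $\ell<\kappa$ is at most $Ch\sqrt s+C\kappa h^{3/2}s$, which is at most $Ch\sqrt s$ for large $n$.
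Both sequences of origins start at $r$, so
\begin{equation}\label{eq:drift}
\norm{H_\infty(q_{\ell-1}-p_\infty)}\le C(h\sqrt s+16^{-\ell}),\qquad0\le\ell\le\kappa .
\end{equation}

\paragraph{(iv) The rates.}
Consider the Lipschitz function $a(z)=\dist(q,\MM)+\alpha(z)$.
On a small neighbourhood of $z_\infty$,
\[
a(F(z))\le\tfrac18a(z)\qquad\text{and}\qquad|z-z_\infty|\le C\big(\norm{H_\infty(q-p_\infty)}+a(z)\big).
\]
The first inequality follows from Lemma \ref{lem:slice}(b) and (c).
The second holds because $\MM$ is a Lipschitz graph over its tangent space $H_\infty$ near $p_\infty$.
By \eqref{eq:shadow}, $z_\ell$ lies in this neighbourhood for $\ell_0\le\ell\le\kappa$, where $\ell_0$ is fixed.
For these $\ell$, \eqref{eq:drift} gives
\begin{equation}\label{eq:close}
|z_\ell-z_\infty|\le C\big(h\sqrt s+16^{-\ell}+a(z_\ell)\big),
\end{equation}
with $C$ independent of $\eta'$.
Insert this in \eqref{eq:B} and take $\eta'$ small.
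As $h^{k-2}\le1$, we obtain
\[
a(z_{\ell+1})\le\tfrac14a(z_\ell)+C\big(h^{k-1}\sqrt s+16^{-\ell}\big).
\]
By \eqref{eq:kappa}, $4^{-\kappa}\le n^{-r_1}\le Ch^{k-1}$, and hence $a(z_\kappa)\le Ch^{k-1}\sqrt s$.

Now \eqref{eq:close} gives $|z_\kappa-z_\infty|\le Ch\sqrt s$, and then \eqref{eq:B} gives $\norm{q_\kappa-c(z_\kappa)}\le Ch^k\sqrt s$.
Since $c(z_\infty)=p_\infty$, it follows that $\norm{q_\kappa-p_\infty}\le Ch\sqrt s$.
By Lemma \ref{lem:slice}(b) and $2k-2\ge k$,
\[
\dist(q_\kappa,\MM)\le Ch^k\sqrt s+Ch^{2k-2}s\le Csh^k .
\]
Finally, $q_\kappa\in(q_{\kappa-1}+H_\kappa^\perp)\cap B(r,R)$, so Lemma \ref{lem:slice}(a) gives $\norm{Q(q_\kappa)-H_\kappa}\le2a(z_\kappa)\le Ch^{k-1}\sqrt s$. \qed

\subsection{Proof of Lemma \ref{lem:slice}}\label{sec:slice}
Write $\Delta=(q+H^\perp)\cap B(r,R)$, $\Omega=\Omega(z)$, $c=c(z)$ and $\beta=\norm{Q-H}$.

\paragraph{Part (a).}
For a unit vector $e\in H^\perp$ we have $\norm{Qe}\le\beta$.
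So by \eqref{eq:geom}, $\beta$ changes at rate at most $1.1\beta/\tau$ along segments in $\Delta$.
Gronwall's inequality gives $\beta\le\alpha\exp(2.2R/\tau)\le2\alpha$ on $\Delta$.

\paragraph{Part (b).}
By (a) and \eqref{eq:geom}, any $w,w'\in\Delta$ satisfy
\begin{equation}\label{eq:lip}
\norm{\pi(w)-\pi(w')}\le2.2\alpha\norm{w-w'},\qquad\norm{Q(w)-Q(w')}\le2.2\alpha\norm{w-w'}/\tau .
\end{equation}
For the same reason the Hessian $I-\DD\pi$ of $\rho$, restricted to $H^\perp$, has its eigenvalues in $[1-5\alpha^2,1]$ on $\Delta$.
Thus $\rho$ is strongly convex on $\Delta$, and $\Omega=\{w\in\Delta:\rho(w)<\sigma^2/2\}$ is a convex set containing $q$.
At the midpoint of $w,w'\in\Omega$ we have $0\le\rho<\sigma^2/2-(1-5\alpha^2)\norm{w-w'}^2/8$.
So $\Omega$ has diameter at most $3\sigma$, and it stays well inside $\Delta$.
Convexity gives $c\in\Omega$, and \eqref{eq:lip} gives $\norm{\pi(c)-\pi(q)}\le7\sigma\alpha$.

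Let $p$ minimize $\rho$ on $\Omega$.
Then $p-\pi(p)=\nabla\rho(p)$ lies in $H\cap Q(p)^\perp=\{0\}$, so $p\in\MM$.
By the Hessian bounds, $\Omega$ lies between the $(D-d)$-dimensional balls with centre $p$ and radii $\sigma$ and $\sigma(1-5\alpha^2)^{-1/2}$.
The inner ball has centroid $p$ and fills all but a fraction $C\alpha^2$ of $\Omega$.
Hence $\norm{c-p}\le C\alpha^2$.

\paragraph{Smoothness.}
For a unit vector $\theta\in H^\perp$, the ray $q+t\theta$ leaves $\Omega$ at the solution $t=t(q,\theta)>0$ of $\rho(q+t\theta)=\sigma^2/2$.
By convexity, $\partial_\theta\rho>0$ there, so $t(q,\theta)$ is $\C^k$ by the implicit function theorem.
In polar coordinates about $q$, the volume and the first moment of $\Omega$ are constant multiples of the integrals of $t^{D-d}$ and $\theta\,t^{D-d+1}$ over the unit sphere of $H^\perp$.
Hence $c$ is $\C^k$ in $(q,H)$.
Since $H(c-q)=0$, we have $H\partial_vc=v$ for $v\in H$.
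So $T(z)$ has dimension $d$ and is $\C^{k-1}$ in $z$.

\paragraph{Part (c).}
Let $v\in H$.
By Lemma \ref{lem:flow}, for small $t$ the flow of $X_v$ maps $\Omega$ onto $\Omega(q+tv,H)$.
Changing variables and differentiating at $t=0$ gives
\[
\partial_v\int_\Omega1=\int_\Omega\dv X_v,\qquad\partial_v\int_\Omega w\,dw=\int_\Omega\big(X_v+w\dv X_v\big)\,dw .
\]
By the quotient rule,
\[
\partial_vc=\frac1{\vol\Omega}\int_\Omega\big(X_v(w)+(w-c)\dv X_v(w)\big)\,dw .
\]
Apply $Q(c)^\perp$ to the integrand.
The first term becomes $(Q(w)-Q(c))X_v(w)$, of norm at most $9\alpha\norm v/M$ by \eqref{eq:lip}.
The second has norm at most $3\sigma\cdot4d\alpha\norm v/\tau=12d\alpha\norm v/M$ by Lemma \ref{lem:flow}.
As $\norm{\partial_vc}\ge\norm v$, we conclude that $\alpha(F(z))=\norm{Q(c)^\perp T(z)}\le21d\alpha/M$. \qed

\appendix
\section{Preliminaries}\label{app:prelim}

\subsection{The nearest point projection}\label{app:geom}
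On $\MM_\tau$ we have $\nabla\rho(w)=w-\pi(w)\perp Q(w)$, and $\pi(p+y)=p$ whenever $p\in\MM$, $y\perp T_p\MM$ and $\norm y<\tau$ \cite[Theorem 4.8]{Fed}.
The map $\pi$ is $\C^{k-1}$, and $\DD\pi(w)=(I-S)^{-1}Q(w)$, where $S$ is the self-adjoint shape operator at $\pi(w)$ for the normal vector $w-\pi(w)$ \cite{LS}.
The second fundamental form has norm at most $1/\tau$ \cite[Proposition 6.1]{NSW}.
Thus $\norm S\le\dist(w,\MM)/\tau$, and the derivative of the tangent projector along a unit tangent vector has norm at most $1/\tau$.
Where $\dist(w,\MM)\le\tau/11$, these facts and the chain rule give \eqref{eq:geom}.

\subsection{Perturbation of eigenspaces}\label{app:DK}
Let $\Sigma,\Sigma'$ be symmetric matrices.
Suppose that the $d$-th largest eigenvalue of $\Sigma$ exceeds the next one by $\gamma>0$, and that $\norm{\Sigma'-\Sigma}\le\gamma/4$.
Then $\Sigma'$ has a gap of at least $\gamma/2$ at the same place, and the projectors onto the leading $d$-dimensional eigenspaces differ by at most $2\norm{\Sigma'-\Sigma}/\gamma$ \cite{DK}.

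\subsection{Uniform deviations}\label{app:VC}
Let $\mathcal G$ be a VC-subgraph class of functions bounded by $1$, measurably parametrized by finitely many real numbers.
Suppose that all of them vanish outside one set of probability at most $\gamma$.
For $m$ independent samples and $u\ge1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:VC}
\sup_{f\in\mathcal G}\Big|\frac1m\sum_{i=1}^mf(w_i)-\EE f\Big|\le C\Big(\sqrt{\frac{\gamma u}{m}}+\frac um\Big),
\end{equation}
where $C$ depends only on the VC index.
This is Talagrand's inequality in the form \cite{Bou}, together with the bound on the expected supremum in \cite[Theorems 2.6.7 and 2.14.1]{VW}.

\section{Supporting lemma for Step 2}\label{app:reg}
\begin{proof}[Proof of Lemma \ref{lem:reg}]
\emph{One block, near one frame.}
Let $z=(q,H)\in K$.
In an orthonormal basis of $H$, put $\xi=H(w-q)/h$, and let $\phi(\xi)$ be the vector of monomials of degree less than $k$.
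Let $\chi$ be the indicator of $\{w\in W:\norm\xi<1\}$.
For large $n$, the frames $(q+h\xi,H)$ with $\norm\xi\le1$ lie in a fixed compact subset of $\FF$.
By Fubini's theorem, on the event $\chi=1$ the coordinate $\xi$ of a sample has density $h^d\vol\Omega(q+h\xi,H)/\vol\MM_\sigma\asymp h^d$.
Given $\xi$, the sample has mean $c(q+h\xi,H)$.
Let $g(\xi)$ be the Taylor polynomial of degree $k-1$ of this mean.
Since $c$ is $\C^k$, the remainder is at most $Ch^k$.

Let $\hat g(\xi)$ be the sum of $q+h\xi$ and the polynomial fitted on the block, evaluated at $h\xi$.
It is the least-squares fit of the points $w_i$ with $\chi_i=1$ by a polynomial in $\xi_i$, because their $H$-components are fitted exactly.
In particular, it does not change when $q$ is replaced by $q'\in q+H^\perp$.
When $G$ below is invertible, the coefficients of $\hat g-g$ are $G^{-1}V$, where
\[
G=\frac1{mh^d}\sum_i\chi_i\,\phi(\xi_i)\phi(\xi_i)^T,\qquad V=\frac1{mh^d}\sum_i\chi_i\,\phi(\xi_i)\big(w_i-g(\xi_i)\big)^T .
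\]
Put $E(z)=h^{-k}\norm{G^{-1}V}$, with $E(z)=\infty$ if $G$ is singular.
By the previous paragraph, $\EE G\succeq I/C$ and $\norm{\EE V}\le Ch^k$.

Each entry of each summand is bounded by $C$, and is $\chi$ times a polynomial in $w$ of degree at most $2k$.
The subgraph of such a function is a Boolean combination of the fixed set $W\times\RR$ and boundedly many polynomial inequalities of bounded degree.
So these functions form a VC-subgraph class whose index depends only on $D$ and $k$ \cite[Lemmas 2.6.15 and 2.6.17]{VW}.
Fix $z'=(q'',H')\in K$.
For $|z-z'|\le h$ they all vanish outside $\{w\in W:\norm{H'(w-q'')}<Ch\}$, a set of probability at most $Ch^d$.
Now apply \eqref{eq:VC} with $1\le u\le\ln^3n$, and use $mh^d\asymp h^{-2k}$.
With probability at least $1-e^{-u}$, both $G$ and $V$ are within $Ch^k\sqrt u$ of their means for all these $z$.
As $h^k\sqrt u\to0$, we get
\begin{equation}\label{eq:local}
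E(z)\le C\sqrt u\qquad\text{for all }z\in K\text{ with }|z-z'|\le h .
\end{equation}

\emph{One block, all frames.}
List a maximal $h$-separated subset $z^1,z^2,\dots$ of $K$ in order of distance from $z^*$.
Comparing volumes gives $\ln(j+1)\le C\ln(2+|z^j-z^*|/h)$, which is at most $C\ln n$.
For $1\le u\le4\ln^2n$, apply \eqref{eq:local} at $z^j$ with $u+2\ln(j+1)$ in place of $u$.
Since $\sum_{j\ge1}(j+1)^{-2}<1$, with probability at least $1-e^{-u}$ every $z\in K$ satisfies
\begin{equation}\label{eq:global}
E(z)\le C\sqrt{u+\ln(2+|z-z^*|/h)}\le C_\eta\sqrt u+\eta\,|z-z^*|/h .
\end{equation}

\emph{Merging the blocks.}
Apply \eqref{eq:global} to each block, with $2+2u/\nu$ in place of $u$.
The blocks are independent, so the probability that at least half of them fail is at most $2^\nu e^{-\nu-u}\le e^{-u}$.
Otherwise, let $\bar E(z)$ be the resulting bound on $E(z)$.
More than half of the values $\hat g(0)$ are then within $h^k\bar E(z)$ of $g(0)=c(z)$.
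The ball chosen by the median trick contains one of these values, and its radius is at most $h^k\max(\bar E(z),A)$.
Hence $\norm{\hat c(q',H)-c(z)}\le h^k(2\bar E(z)+A)$.
The same argument applies to each first partial derivative, with $h^{k-1}$ in place of $h^k$.
Finally, the projectors onto the graphs of two linear maps $H\to H^\perp$ differ by at most the norm of the difference of the maps.
Replacing $\eta$ by $\eta/C$ completes the proof.
\end{proof}

\end{document}
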